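\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

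\begin{document}

\title[Instanton bundles and jumping lines]{A Torelli theorem for instanton bundles on del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a rank 2 instanton bundle on a smooth Fano threefold of index 2 and Picard number 1. Kuznetsov [\emph{Cent. Eur. J. Math.} 10, 1198--1231 (2012)] conjectured that $E$ is determined by its curve of jumping lines together with a natural sheaf on this curve, and proved this for the threefolds of degree 4 and 5. We prove the conjecture in the remaining degrees 1, 2 and 3, for every smooth threefold and every charge. More precisely, the integral transform defined by the universal line is fully faithful on instanton bundles and injective on their first order deformations. On cubic threefolds and on quartic double solids this holds for instanton bundles of any rank.
\end{abstract}

\maketitle

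\section{Introduction}

Let $Y$ be a \emph{del Pezzo threefold}, by which we mean a smooth complex Fano threefold whose Picard group is generated by an ample line bundle $\cO_Y(1)$ with $\omega_Y\simeq\cO_Y(-2)$. Its degree $d=c_1(\cO_Y(1))^3$ is at most 5. For $d=3,2,1$ it is, respectively, a cubic threefold, a quartic double solid and a double Veronese cone. An \emph{instanton bundle} on $Y$ is a stable vector bundle $E$ of rank $\geq 2$ such that $c_1(E)=0$ and $\rH^i(E(-1))=0$ for all $i$. In rank 2 the last condition reduces to $\rH^1(E(-1))=0$, and one gets the bundles studied by Kuznetsov \cite{Ku12} and Faenzi \cite{Fa14}. The integer $c_2(E)$ is called the \emph{charge} of $E$.

Let $F$ be the Fano surface of lines on $Y$, and let $U$ be the universal line:
\begin{equation}\label{incidence}
\begin{CD}
U @>q>> F\\
@VpVV\\
Y
\end{CD}
\end{equation}
For a vector bundle $E$ on $Y$ we put
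\[
\Phi(E):=\rR q_*\,p^*E(-1)\in \mathrm D^b(F).
\]
Assume that $E$ is a rank 2 instanton bundle which is trivial on the general line of each component of $F$. Then the lines on which $E$ is not trivial form a curve $D_E\subset F$, the \emph{curve of jumping lines}, and $\Phi(E)\simeq\cL_E[-1]$ for a coherent sheaf $\cL_E$ on $D_E$.

By a theorem of Barth \cite{Ba77}, the analogous data determine a stable rank 2 bundle with $c_1=0$ on $\PP^2$. Kuznetsov \cite[Conj.~3.18]{Ku12} conjectured that, on a del Pezzo threefold, \emph{the pair $(D_E,\cL_E)$ determines $E$}. He proved this for $d=5$, where instanton bundles correspond to certain nets of quadrics, and for $d=4$, where they correspond to certain vector bundles on a curve of genus 2. Both descriptions come from the particularly simple derived categories of these threefolds, and do not extend to $d\leq 3$. The closest result we know of in this range concerns charge 2 on a cubic threefold, where $E$ is determined by the Abel--Jacobi class of $c_2(E)$; see Iliev and Markushevich \cite{IM00} and Druel \cite{Dr00}.

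In this paper we settle the remaining cases of the conjecture.

\begin{thm}\label{T:torelli}
Let $Y$ be a del Pezzo threefold of degree $d\leq 3$ and let $E$, $E'$ be rank $2$ instanton bundles on $Y$. If $\Phi(E)\simeq\Phi(E')$ then $E\simeq E'$. In particular, an instanton bundle which has a curve of jumping lines is determined by the pair $(D_E,\cL_E)$.
\end{thm}

Neither $Y$ nor $E$ is assumed to be general. The first assertion does not even require that $E$ be trivial on a general line. That property is the subject of another conjecture \cite[Conj.~3.16]{Ku12}, which Sun \cite{Su26} has recently disproved for $d=5$. We deduce Theorem~\ref{T:torelli} from the following more precise result.

\begin{thm}\label{T:ff}
Let $E$, $E'$ be instanton bundles on a del Pezzo threefold of degree $d\leq 3$. If $d=1$, assume that they have rank $2$. Then the map
\[
\Phi:\Ext^i(E',E)\lra\Ext^i(\Phi(E'),\Phi(E))
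\]
is bijective for $i=0$ and injective for $i=1$.
\end{thm}

The case $i=1$, $E'=E$ is an infinitesimal Torelli theorem. For $d=2,3$ the theorem applies, for instance, to the twists by $\cO_Y(-1)$ of the stable Ulrich bundles of any rank. For the curve of jumping lines alone one gets:

\begin{corol}\label{C:finite}
Let $d\leq 3$ and let $D\subset F$ be a smooth curve. Then there are only finitely many rank $2$ instanton bundles $E$ with $D_E=D$.
\end{corol}

In Section~\ref{S:lines} we express $\Hom(\Phi(E'),\Phi(E))$ as a cohomology group on the fourfold $Z=U\times_FU$ of pairs of points on a line. Away from the diagonal, $Z$ is finite over $Y\times Y$ and its structure sheaf has a short resolution by sums of line bundles. Section~\ref{S:collision} describes what happens when the two points collide. There are two contributions: a copy of $\omega_Y$ on the diagonal, which accounts for $\Hom(E',E)$, and a thickening of the diagonal. The main point, proved in Section~\ref{S:vanishing}, is that the thickening creates no further morphisms. The proof uses the action of $\mathfrak{sl}_2$ on parametrized lines and the restrictions of instanton bundles to general hyperplane sections, which are studied in Section~\ref{S:aux}. The results stated above are deduced in Section~\ref{S:proof}.

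\subsection*{Notation and conventions}
(i) We work over $\CC$ and, from now on, $d\leq 3$. Stability means slope stability. We write $\rH^i_*(\cF):=\bigoplus_t\rH^i(\cF(t))$ and $\hom:=\dim\Hom$.

(ii) A \emph{line} is a morphism $\PP^1\to Y$ of degree 1, taken up to reparametrization, and $F$ is the moduli space of these morphisms. For $d\geq 2$ they are embeddings and $F$ is the Hilbert scheme of lines. For $d=1$ the definition also includes the normalizations of the singular curves of degree 1. In this way $F$ is projective and $q$ is a $\PP^1$-bundle in all cases.

(iii) We denote by $\iota:Y\to Y\times Y$ the diagonal embedding and by $\pr_1:Y\times Y\to Y$ the first projection, and we put $\cO(a,b):=\cO_Y(a)\boxtimes\cO_Y(b)$.

(iv) We put $V:=\rH^0(\cO_Y(1))$ and denote by $Y^\circ$ the complement of the base scheme of $V$. This base scheme is empty for $d\geq2$ and is one reduced point for $d=1$. A \emph{hyperplane section} is a member of $|\cO_Y(1)|$; a general one is smooth.

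(v) A morphism of coherent sheaves on $Y$ which is bijective over $Y^\circ$ induces isomorphisms on $\rH^2$ and $\rH^3$. Hence a complex $0\to\cF'\to\cF\to\cF''\to0$ which is exact over $Y^\circ$ has an exact cohomology sequence starting with $\rH^2(\cF')$.

\section{Lines on a del Pezzo threefold}\label{S:lines}

\subsection{Parametrized lines}
The graded ring $R:=\rH^0_*(\cO_Y)$ has the form $\CC[x_0,\dots,x_4]/(f)$; see \cite{IP99}. The degrees $w_i$ of $x_i$ and $\delta$ of $f$ are listed in the following table, which also defines two integers $\sigma$ and $m$:
\[
\begin{array}{c|c|c|c|c}
d&(w_0,\dots,w_4)&\delta&\sigma&m\\ \hline
3&(1,1,1,1,1)&3&0&1\\
2&(1,1,1,1,2)&4&1&3\\
1&(1,1,1,2,3)&6&5&9
\end{array}
\]
Notice that $\sum w_i=\delta+2$ and $m=\sigma+\delta-2$. We choose the coordinates so that $f$ is monic in $x_4$ and so that, for $d=1$, $f\equiv x_4^2-x_3^3$ modulo $(x_0,x_1,x_2)$.

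Introduce variables $x_{ij}$, $0\leq j\leq w_i$, and write
\[
\varphi_i=\sum_jx_{ij}\,t_0^{w_i-j}t_1^j,\qquad
f(\varphi_0,\dots,\varphi_4)=\sum_jf_j\,t_0^{\delta-j}t_1^j .
\]
The ring $A:=\CC[x_{ij}]/(f_0,\dots,f_\delta)$ is bigraded by $\deg x_{ij}=(w_i-j,j)$. The scheme $M:=\Spec A$ parametrizes the $\CC^*$-equivariant maps $\varphi:\CC^2\to\Spec R$, and $\mathrm{GL}_2$ acts on it. Let $M^\circ\subset M$ be the open subset where the forms $\varphi_i$ have no common zero on $\PP^1$. Evaluation at $(1,0)$ and at $(0,1)$ gives a homomorphism of bigraded rings
\[
R\otimes R\lra A,\qquad x_i\otimes1\mapsto x_{i0},\quad 1\otimes x_i\mapsto x_{iw_i}.
\]

\begin{prop}\label{P:resolution}
The scheme $M$ is a complete intersection of dimension $6$. As a bigraded $R\otimes R$-module, $A$ has a resolution
\begin{equation}\label{resolution}
0\lra B_2\lra B_1\lra B_0\lra A\lra0
\end{equation}
by free modules of finite rank whose generators have bidegrees $(a,b)$ satisfying
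\[
0\leq a,b\leq\sigma\ \text{ for }B_0,\qquad 0\leq a,b\leq m+1\ \text{ for }B_1,\qquad 0\leq a,b\leq m+2\ \text{ for }B_2 .
\]
Exactly one generator has $b=m+2$, and its bidegree is $(m+2,m+2)$.
\end{prop}

\begin{proof}
Put $B:=(R\otimes R)[x_{ij}: 0<j<w_i]/(f_j: 2\leq j\leq\delta-2)$, so that $A=B/(f_1,f_{\delta-1})$. The reduction of $B$ modulo the homogeneous maximal ideal of $R\otimes R$ is $\CC$ for $d=3$, is $\CC[x_{41}]/(x_{41}^2)$ for $d=2$, and is
\[
\CC[x_{31},x_{41},x_{42}]/(x_{41}^2,\ 2x_{41}x_{42}-x_{31}^3,\ x_{42}^2)
\]
for $d=1$. In each case the reduced equations form a regular sequence. Therefore $B$ is a finite flat, hence free, graded $R\otimes R$-module (see \cite[Cor.~to Thm.~22.5]{Ma86}). A basis consists of the monomials dividing $1$, $x_{41}$ and $x_{31}^2x_{41}x_{42}$, respectively. In each case the largest monomial has bidegree $(\sigma,\sigma)$ and the others have smaller second degree. In particular, $B$ is Cohen--Macaulay of dimension 8, $M$ is finite over $\Spec(R\otimes R)$, and every component of $M$ has dimension $\geq6$.

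A non-zero point $\varphi\in M$ defines a morphism $\bar\varphi:\PP^1\to Y$ and a non-zero map $\bar\varphi^*\cO_Y(1)\to\cO_{\PP^1}(1)$, which vanishes at the common zeros of the $\varphi_i$. If $\varphi\notin M^\circ$, it follows that $\bar\varphi$ is constant and that $\varphi_i=y_i\lambda^{w_i}$ for a linear form $\lambda$ and a point $y\in\Spec R$. Hence $\dim(M\setminus M^\circ)\leq5$.

Consider now a component of $M^\circ$. If the curves it parametrizes lie on a surface, then it has dimension $\leq6$, by finiteness over $\Spec(R\otimes R)$. Otherwise its general member is free (see \cite[II.3]{Ko96}) and the component has dimension $\mathrm h^0(\bar\varphi^*T_Y)+1=6$.

Thus $\dim M=6$. Since $M$ is defined by $\delta+1$ equations in $\delta+7$ variables, it is a complete intersection. Moreover, $f_1,f_{\delta-1}$ is a regular sequence in $B$. Its Koszul complex, with $B_0=B$, $B_1=B(1-\delta,-1)\oplus B(-1,1-\delta)$ and $B_2=B(-\delta,-\delta)$, is the required resolution.
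\end{proof}

\subsection{The Fano surface}
An unpointed stable map to $Y$ of genus 0 and degree 1 has an irreducible source and no non-trivial automorphism. Hence $F$ is the space of these stable maps, and it is a projective fine moduli space \cite{FP97}. The sheaf $\cK:=q_*p^*\cO_Y(1)$ is locally free of rank 2, and $U$ is the bundle of 1-dimensional subspaces of $\cK^\vee$. The scheme $M^\circ$ represents the morphisms $\bar\varphi:\PP^1\to Y$ endowed with an isomorphism $\bar\varphi^*\cO_Y(1)\simeq\cO_{\PP^1}(1)$. It is therefore the frame bundle of $\cK$ over $F$.

The next formula is classical for $d=3$ and $d=2$; see \cite{CG72} and \cite{We81}.

\begin{lem}\label{L:canonical}
The scheme $F$ is a local complete intersection of pure dimension $2$, and $\omega_F\simeq(\det\cK)^{m}$.
\end{lem}

\begin{proof}
The first assertion follows from Prop.~\ref{P:resolution}. The tangent bundle of the affine space containing $M$ and the normal bundle of $M^\circ$ in that space descend to $\bigoplus_i\Sym^{w_i}\cK$ and to $\Sym^\delta\cK$. The adjoint representation of $\mathrm{GL}_2$ has trivial determinant. By adjunction, $\omega_F$ is the power of $\det\cK$ with exponent $\binom{\delta+1}2-\sum_i\binom{w_i+1}2$. This exponent is $6-5$, $10-7$ and $21-12$ for $d=3,2,1$.
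\end{proof}

Let $Z:=U\times_FU$, let $\Delta\subset Z$ be the relative diagonal, which is a Cartier divisor, and let $\pi:Z\to Y\times Y$ be the morphism induced by $p$.

\begin{lem}\label{L:duality}
For any vector bundles $X$, $X'$ on $Y$ one has
\[
\Hom(\Phi(X'),\Phi(X))^*\simeq\rH^3\big(Y\times Y,\ \rR\pi_*\cO_Z(-(m+1)\Delta)\otimes(X^\vee(m)\boxtimes X'(m))\big).
\]
\end{lem}

\begin{proof}
We omit the pull-backs from $F$. The complexes $\Phi(X)$ and $\Phi(X')$ are perfect. Since $\omega_{U/F}\simeq p^*\cO_Y(-2)\otimes\det\cK$, relative duality gives
\begin{equation}\label{selfdual}
\Phi(X')^\vee\simeq\Phi(X'^\vee)\otimes\det\cK\,[1].
\end{equation}
One has $\cO_Z(-\Delta)\simeq\pi^*\cO(-1,-1)\otimes\det\cK$. The K\"unneth formula over $F$ now yields
\[
\Hom(\Phi(X'),\Phi(X))\simeq\rH^1\big(Z,\pi^*(X\boxtimes X'^\vee)(-\Delta)\big).
\]
By Lemma~\ref{L:canonical}, $Z$ is projective and Gorenstein of pure dimension 4, with
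\[
\omega_Z\simeq\pi^*\cO(-2,-2)\otimes(\det\cK)^{m+2}\simeq\pi^*\cO(m,m)\otimes\cO_Z(-(m+2)\Delta).
\]
The lemma follows by Serre duality on $Z$ and the projection formula.
\end{proof}

\section{The collision of two points on a line}\label{S:collision}

\subsection{A derivation}
The substitutions $(t_0,t_1)\mapsto(t_0+\varepsilon t_1,t_1)$ define a derivation $\partial$ of $A$, of bidegree $(1,-1)$:
\[
\partial x_{i0}=0,\qquad\partial x_{ij}=(w_i-j+1)\,x_{i,j-1}\quad(j\geq1).
\]
The part of $A$ of a given total degree is a finite dimensional representation of $\mathfrak{sl}_2$. Its weight space of weight $a-b$ is $A_{a,b}$, and $\partial$ is the raising operator. Consequently,
\begin{equation}\label{sl2}
\partial^n:A_{a,b}\lra A_{a+n,b-n}\quad\text{is surjective if }a+n\geq b .
\end{equation}

We view $A$ as an $R$-algebra through the \emph{first} factor of $R\otimes R$, so that $\partial$ is $R$-linear. Let $Q:=R\otimes\Sym V$ be the polynomial ring over $R$ in those variables $x_{i1}$ for which $w_i=1$, with the derivation $\partial x_{i1}=x_i$. The composite map $Q\to R\otimes R\to A$ commutes with $\partial$.

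\begin{dfn}\label{D:module}
A \emph{$\partial$-module} is a bigraded $Q$-module $N$ with an operator $\partial$ of bidegree $(1,-1)$ satisfying the Leibniz rule, such that the $R$-modules $\bigoplus_aN_{a,k}$ are finitely generated, and zero for $k<0$. We denote by $N_{[k]}$ the coherent sheaf on $Y$ associated with $\bigoplus_aN_{a,k}$, and by $N^\partial_{[k]}$ the kernel of $\partial:N_{[k]}\to N_{[k-1]}(1)$.
\end{dfn}

The element $u_i:=x_{i1}/(w_ix_{i0})$ has bidegree $(-1,1)$ and satisfies $\partial u_i=1$. Since $\partial$ is locally nilpotent, Taylor's formula shows that $A[1/x_{i0}]$ is a polynomial ring in $u_i$ over the kernel of $\partial$, and that $\partial=d/du_i$. In other words, an element of second degree $b$ has a unique expansion
\begin{equation}\label{expansion}
\alpha=\sum_{r=0}^b\alpha_r\,u_i^{\,b-r},\qquad\partial\alpha_r=0,\quad\alpha_r\text{ of second degree }r .
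\end{equation}
If $w_i=1$, the same expansion holds in $N[1/x_i]$ for any $\partial$-module $N$. It follows that the sequence
\begin{equation}\label{dsequence}
0\lra N^\partial_{[k]}\lra N_{[k]}\overset{\partial}{\lra}N_{[k-1]}(1)\lra0
\end{equation}
is exact over $Y^\circ$, and that the functor $N\mapsto N^\partial_{[k]}|_{Y^\circ}$ is exact. For $N=A$, the sequence \eqref{dsequence} is exact over the whole of $Y$.

\begin{lem}\label{L:presentation}
There is an exact sequence of $\partial$-modules $P'\to P\to A\to0$ in which $P$ and $P'$ are free over $Q$, with generators of first degree $\leq\sigma$ and $\leq m+1$, respectively.
\end{lem}

\begin{proof}
Choose a graded free presentation of $R$ over $\Sym V$ which is finite in each degree and zero in negative degrees. Tensoring it by $R$ gives a free presentation of $R\otimes R$ over $Q$ whose generators and relations have first degree 0. Together with \eqref{resolution}, this gives a free presentation $P'\to P\to A\to0$ over $Q$ with the stated bounds.

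For each basis element $e$ of $P$, with image $\bar e$ in $A$, let $\partial e$ be a homogeneous lift of $\partial\bar e$. Extend $\partial$ to $P$ by the Leibniz rule. Then the kernel of $P\to A$ is stable under $\partial$, and one lifts $\partial$ to $P'$ in the same way.
\end{proof}

\subsection{The filtration along the diagonal}
Define $I^{(k)}\subseteq A$, for $k\geq0$, by
\[
I^{(k)}_{a,b}:=\{\alpha\in A_{a,b}:\partial^{\,b-k+1}\alpha=0\}\ \text{ for }b\geq k,\qquad I^{(k)}_{a,b}:=0\ \text{ for }b<k .
\]
In terms of \eqref{expansion}, the condition says that $\alpha_r=0$ for $r<k$. One has $I^{(0)}=A$ and, by the Leibniz rule, $I^{(k)}I^{(l)}\subseteq I^{(k+l)}$. Let $\cA$ and $\cI^{(k)}$ be the coherent sheaves on $Y\times Y$ associated with the $R\otimes R$-modules $A$ and $I^{(k)}$.

\begin{lem}\label{L:graded}
\emph{(i)} One has $\cI^{(k)}/\cI^{(k+1)}\simeq\iota_*A^\partial_{[k]}(-k)$. In particular, $\cA/\cI^{(1)}\simeq\iota_*\cO_Y$.

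\emph{(ii)} The natural map $A_{[k]}\to\pr_{1*}\big((\cA/\cI^{(k+1)})(0,k)\big)$ is an isomorphism, and it identifies the filtrations defined by the $I^{(r)}$ and by the $\cI^{(r)}$.
\end{lem}

\begin{proof}
Send $\alpha\in I^{(k)}_{a,b}$ to $\partial^{\,b-k}\alpha/(b-k)!$, which is the coefficient $\alpha_k$ in \eqref{expansion}. This defines an injection
\begin{equation}\label{leading}
I^{(k)}/I^{(k+1)}\lra\bigoplus_{a,b}\ A_{a+b-k,\,k}\cap\Ker\partial .
\end{equation}
By \eqref{expansion}, it becomes bijective in the second degrees $b\geq k$ after inverting any $x_{i0}$. Since $\partial^{w_i}x_{iw_i}=w_i!\,x_{i0}$, it is $R\otimes R$-linear when $R\otimes R$ acts on the target through the multiplication map $R\otimes R\to R$. The sheaf associated with the target is $\iota_*A^\partial_{[k]}(-k)$, which proves (i).

Both sides of the map in (ii) have finite filtrations indexed by $0\leq r\leq k$. By what has been said about \eqref{leading}, the map is an isomorphism on the graded pieces.
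\end{proof}

\begin{prop}\label{P:triangle}
There is a distinguished triangle on $Y\times Y$:
\[
\cI^{(m+1)}\lra\rR\pi_*\cO_Z(-(m+1)\Delta)\lra\iota_*\cO_Y(-2m-2)\lra\cI^{(m+1)}[1].
\]
\end{prop}

\begin{proof}
The morphism $p$ lifts to a $\CC^*$-equivariant map $\psi$ from the total space of $\cK^\vee$ to $\Spec R$. For $\alpha\in A_{a,b}$ and local sections $v_0,v_1$ of $\cK^\vee$, let $\alpha(v_0,v_1)$ be the value of $\alpha$ on the map $(t_0,t_1)\mapsto\psi(t_0v_0+t_1v_1)$. This is a form of bidegree $(a,b)$ in $(v_0,v_1)$, hence a section of $\pi^*\cO(a,b)$ on $Z$. By the definition of $\partial$,
\[
\alpha(v_0,v_0+\varepsilon v)=\sum_{r=0}^b\frac{\varepsilon^{b-r}}{r!}\,(\partial^r\alpha)(v_0,v).
\]
Thus the elements of $I^{(k)}$ vanish to order $\geq k$ along $\Delta$. This defines the first morphism of the triangle. Let $\mathcal C$ be its cone.

The relative spectrum of $\cA$ is the quotient by the diagonal torus $(\CC^*)^2$ of the open subset of $M$ where $\varphi(1,0)\neq0$ and $\varphi(0,1)\neq0$. On the other hand, $Z\setminus\Delta=M^\circ/(\CC^*)^2$. The points of $\Delta$, and the points of the relative spectrum coming from $M\setminus M^\circ$, lie over the diagonal of $Y\times Y$. Hence $Z$ and the relative spectrum coincide away from the diagonal. Moreover, $\cI^{(m+1)}=\cA$ there, by Lemma~\ref{L:graded}(i). So the cohomology sheaves of $\mathcal C$ are supported, as sets, on the diagonal.

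The line bundle $\pi^*\cO(0,m)\otimes\cO_Z(-(m+1)\Delta)$ has degree $-1$ on the fibres of the first projection $Z\to U$, hence its direct images under this projection vanish. It follows that
\[
\rR\pr_{1*}\,\mathcal C(0,m)\simeq\rR\pr_{1*}\,\cI^{(m+1)}(0,m)[1].
\]
The sheaf $\cO(-a,m-b)$ has no higher direct images under $\pr_1$ if $b\leq m+1$. For $a=b=m+2$ its only non-zero direct image is $\rR^3\pr_{1*}=\cO_Y(-m-2)$. The resolution \eqref{resolution} therefore gives
\[
\pr_{1*}\cA(0,m)\simeq A_{[m]},\qquad\rR^1\pr_{1*}\cA(0,m)\simeq\cO_Y(-m-2),
\]
and the other direct images of $\cA(0,m)$ vanish. By Lemma~\ref{L:graded}(ii), we get $\rR\pr_{1*}\cI^{(m+1)}(0,m)\simeq\cO_Y(-m-2)[-1]$.

Since $\pr_1$ is finite on the supports of the cohomology sheaves of $\mathcal C$, we conclude that $\mathcal C$ is a sheaf and that $\pr_{1*}\mathcal C(0,m)\simeq\cO_Y(-m-2)$. The local equations of the diagonal act on this line bundle by nilpotent $\cO_Y$-linear maps, hence by zero. Thus $\mathcal C(0,m)\simeq\iota_*\cO_Y(-m-2)$.
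\end{proof}

We shall also need a version of Lemma~\ref{L:graded}(ii) for the other twists.

\begin{lem}\label{L:jets}
Let $k\geq0$ and $n\geq-1$, and put $l:=\min(n,k-1)$. There is an exact sequence
\[
0\lra\pr_{1*}\big((\cI^{(l+1)}/\cI^{(k+1)})(0,n)\big)\lra A_{[k]}(n-k)\xrightarrow{\ \partial^{\,k-l}\ }A_{[l]}(n-l)\lra0 .
\]
On the subsheaf defined by $\cI^{(k)}$, its first map is the inclusion of $A^\partial_{[k]}(n-k)$ in $A_{[k]}(n-k)$.
\end{lem}

\begin{proof}
For $l=k-1$ this is Lemma~\ref{L:graded}(i) together with \eqref{dsequence}. Assume that $l=n<k-1$.

Over the open set $\{x_i\neq0\}\times Y$, the element $u=u_i$ is a section of $\cA(-1,1)$ which is equal to 1 modulo $\cI^{(1)}$. It is therefore invertible modulo $\cI^{(k+1)}$. Multiply by $u^{n-k}$ and use Lemma~\ref{L:graded}(ii) and \eqref{expansion}. One finds that the local sections of the first sheaf of the sequence can be written uniquely as $\sum_{n<r\leq k}\alpha_ru^{n-r}$, with $\alpha_r$ a local section of $A^\partial_{[r]}(n-r)$. Define
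\[
\sum_{n<r\leq k}\alpha_r\,u^{n-r}\ \longmapsto\ \sum_{n<r\leq k}\binom{n-r}{k-r}\alpha_r\,u^{k-r}.
\]
The binomial coefficients are non-zero because $n-r<0$, and the one with $r=k$ equals 1. So this is an isomorphism onto the kernel of the surjection $\partial^{\,k-n}$, and it has the required restriction.

It remains to check that the map does not depend on $u$. If $u'$ is another choice, then $u=u'+\beta$ with $\partial\beta=0$, and $\beta$ lies in $\cI^{(1)}$. Expand $u^{n-r}$ and $u^{k-r}$ in powers of $\beta$. The two definitions then agree because
\[
\binom{n-r}{e}\binom{n-r-e}{k-r-e}=\binom{n-r}{k-r}\binom{k-r}{e}\qquad\text{for }0\leq e\leq k-r .\qedhere
\]
\end{proof}

\section{Some auxiliary results on instanton bundles}\label{S:aux}

In rank 2, the first part of the next lemma is in \cite[\S3.1]{Ku12}.

\begin{lem}\label{L:cohomology}
Let $E$ be an instanton bundle. Then:

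\emph{(i)} $\rH^0(E(t))=0$ for $t\leq0$, $\rH^1(E(t))=0$ for $t\leq-1$, $\rH^2(E(t))=0$ for $t\geq-1$, and $\rH^3(E(t))=0$ for $t\geq-2$.

\emph{(ii)} The $R$-module $\rH^1_*(E)$ is generated by $\rH^1(E)$.
\end{lem}

\begin{proof}
(i) The first vanishing follows from stability. Let $S$ be a smooth hyperplane section. Since $\rH^0(E)=\rH^1(E(-1))=0$, one has $\rH^0(E(t)|_S)=0$ for $t=0$, hence for all $t\leq0$. So $\rH^1(E(t-1))$ injects into $\rH^1(E(t))$ for $t\leq0$, which gives the second vanishing. By Serre duality, $E^\vee$ is also an instanton bundle, and the last two assertions follow from the first two applied to $E^\vee$.

(ii) Three general elements of $V$ define a finite subscheme $\Gamma\subset Y$. Let $t\geq1$. Then $\rH^2(E(t-2))=\rH^3(E(t-3))=0$, so the Koszul complex shows that $\rH^1(E(t-1))^{\oplus3}$ surjects onto $\rH^1(\cI_\Gamma\otimes E(t))$. The latter group surjects onto $\rH^1(E(t))$.
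\end{proof}

Following \cite[\S3.2]{Ku12}, the \emph{acyclic extension} of $E$ is the universal extension
\begin{equation}\label{acyclic}
0\lra E\lra\widetilde E\lra\rH^1(E)\otimes\cO_Y\lra0 .
\end{equation}
All the cohomology groups of $\widetilde E$ vanish. Since $\Phi(\cO_Y)=0$, the map $\Phi(E)\to\Phi(\widetilde E)$ is an isomorphism.

\begin{dfn}\label{D:admissible}
A vector bundle on $Y$ is \emph{admissible} if it has a finite filtration whose quotients are acyclic extensions of instanton bundles. For $d=1$ we require these instanton bundles to have rank 2.
\end{dfn}

\begin{lem}\label{L:admissible}
Let $X$ be an admissible bundle and let $G:=X^\vee$. Then:

\emph{(i)} $\rH^0(X)=0$, $\rH^1_*(X)=0$, and $\rH^2(X(t))=\rH^3(X(t))=0$ for $t\geq-1$.

\emph{(ii)} $\rH^2_*(G)=0$, $\rH^3(G(t))=0$ for $t\geq-2$, and $\rH^1_*(G)$ is generated by $\rH^1(G)$.

\emph{(iii)} There is an exact sequence $L_1\to L_0\to X\to0$, where $L_0$ is a finite direct sum of line bundles $\cO_Y(-j)$ with $j\leq\delta-w_4$, and $L_1$ is such a sum with $j\leq\delta$.
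\end{lem}

\begin{proof}
Assertion (i) follows from Lemma~\ref{L:cohomology} and \eqref{acyclic}. The vanishings in (ii) follow from (i) by Serre duality. One has $\rH^1_*(\widetilde E^\vee)\simeq\rH^1_*(E^\vee)$, and this module is generated in degree 0. The property passes to extensions because of the vanishing of $\rH^2_*$.

(iii) Put $\gamma:=\delta-w_4$ and $T:=\CC[x_0,\dots,x_3]\subset R$, with homogeneous maximal ideal $\mathfrak m$. The degrees of the variables of $T$ add up to $\gamma+2$. The module $W:=\rH^0_*(X)$ is finite over $T$, and it has depth $\geq3$ because $\rH^1_*(X)=0$. Its minimal free resolution $0\to W_1\to W_0\to W\to0$ over $T$ gives an exact sequence
\[
0\lra\rH^2_*(X)\lra\rH^4_{\mathfrak m}(W_1)\lra\rH^4_{\mathfrak m}(W_0)\lra\rH^3_*(X)\lra0 .
\]
The socle of $\rH^4_{\mathfrak m}(T(-j))$ is its part of top degree, and this degree is $j-\gamma-2$. By minimality, the socle of $\rH^4_{\mathfrak m}(W_1)$ lies in $\rH^2_*(X)$, which vanishes in degrees $\geq-1$. Hence $W_1$ is generated in degrees $\leq\gamma$. Then $\rH^4_{\mathfrak m}(W_0)$ vanishes in degrees $\geq-1$, so $W_0$ is also generated in degrees $\leq\gamma$.

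The ring $R$ is generated over $T$ by $x_4$. Hence the kernel of $R\otimes_TW\to W$ is generated over $R$ by the elements $x_4\otimes e-1\otimes x_4e$, where $e$ runs through a set of generators of the $T$-module $W$. So the kernel of $R\otimes_TW_0\to W$ is generated in degrees $\leq\gamma+w_4=\delta$. Passing to sheaves gives (iii).
\end{proof}

For $d=1$ we need a restriction theorem of Grauert--M\"ulich type. Its proof uses the descent statement of the Standard Construction, in the form given by Coand\u a and Faenzi \cite[\S2]{CF14} (see also \cite{FHS80}). \emph{Let $g:\mathcal S\to Y^\circ$ be a smooth morphism of connected nonsingular varieties, with irreducible general fibre. Let $E$ be a vector bundle on $Y^\circ$ and let $\mathcal M\subset g^*E$ be a saturated subsheaf. If the second fundamental form $\mathcal M\to\Omega_g\otimes(g^*E/\mathcal M)$ vanishes generically, then $\mathcal M$ is the pull-back of a saturated subsheaf of $E$.}

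\begin{lem}\label{L:semistable}
Let $d=1$ and let $E$ be a rank $2$ instanton bundle. Then $E|_S$ is semistable for a general hyperplane section $S$.
\end{lem}

\begin{proof}
Assume the contrary. Over a suitable non-empty open subset of $|\cO_Y(1)|$, the maximal destabilizing subsheaves $\mathcal M_S\subset E|_S$ are the restrictions of a saturated rank 1 subsheaf $\mathcal M$ of the pull-back of $E$ to the universal hyperplane section. Let $g:\mathcal S\to Y^\circ$ be the part of this family lying over $Y^\circ$.

The variety $\mathcal S$ is open in the bundle of 1-dimensional subspaces of $\Ker(V\otimes\cO_{Y^\circ}\to\cO_{Y^\circ}(1))$. This kernel has rank 2 and determinant $\cO(-1)$, and its tautological subbundle is trivial along $S\cap Y^\circ$. Hence $g$ is smooth with irreducible fibres, and $\Omega_g$ restricts to $\cO(1)$ on $S\cap Y^\circ$.

The second fundamental form therefore restricts to a map $\mathcal M_S\to\mathcal M_S^{-1}(1)$ on $S\cap Y^\circ$, which extends to $S$. Degrees on $S$ with respect to $\cO_S(1)$ are integers, so $\deg\mathcal M_S\geq1$. On the other hand, $\deg\cO_S(1)=d=1$, so $\deg\mathcal M_S^{-1}(1)\leq0$ and the map is zero. Consequently, $\mathcal M$ is the pull-back of a saturated rank 1 subsheaf of $E|_{Y^\circ}$. This subsheaf extends to a subsheaf $\cO_Y(t)\subset E$ with $t=\deg\mathcal M_S\geq1$, contradicting the stability of $E$.
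\end{proof}

\begin{prop}\label{P:restriction}
If $X$ and $X'$ are admissible, then $\Hom(X'|_S,X(-1)|_S)=0$ for a general hyperplane section $S$.
\end{prop}

\begin{proof}
We may assume that $X=\widetilde E$ and $X'=\widetilde{E'}$. If $d=1$, Lemma~\ref{L:semistable} and \eqref{acyclic} show that $X|_S$ and $X'|_S$ are semistable of slope 0, and we are done.

Let $d\geq2$. Since $\rH^0(X)=\rH^1(X(-1))=0$, one has $\rH^0(X|_S)=0$. It thus suffices to show that $X'(1)$ is globally generated. The sections $x_0,\dots,x_3$ define a finite morphism $\rho:Y\to\PP^3$. Let $\cF\subset\rho_*X'$ be the inverse image of the subsheaf $\rH^1(E')\otimes\cO_{\PP^3}$ of $\rH^1(E')\otimes\rho_*\cO_Y$. From the exact sequence
\[
0\lra\rho_*E'\lra\cF\lra\rH^1(E')\otimes\cO_{\PP^3}\lra0
\]
one gets $\rH^1(\cF)=\rH^2(\cF(-1))=\rH^3(\cF(-2))=0$. Hence $\cF(1)$ is globally generated, by the Castelnuovo--Mumford lemma. Finally, $\rho^*\cF\to X'$ is surjective, because its image contains $E'$ and maps onto $X'/E'$.
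\end{proof}

\section{A vanishing theorem on the thickened diagonal}\label{S:vanishing}

In this section $X$ and $X'$ are admissible bundles, and $P'\to P\to A\to0$ is the presentation from Lemma~\ref{L:presentation}. We put
\[
G:=X^\vee,\qquad\cE:=G(m)\boxtimes X'(m).
\]
Our aim is to show that $(\cA/\cI^{(m+1)})\otimes\cE$ has no cohomology in degrees 2 and 3. For a vector bundle $\cF$ on $Y$ and for $k\geq-1$, put
\[
J_k(\cF):=\pr_{1*}\big((\cA/\cI^{(k+1)})\otimes(\cO_Y(m)\boxtimes\cF(m))\big).
\]
Then $J_{-1}(\cF)=0$, and Lemma~\ref{L:graded}(i) gives exact sequences, functorial in $\cF$:
\begin{equation}\label{jsequence}
0\lra A^\partial_{[k]}(2m-k)\otimes\cF\lra J_k(\cF)\lra J_{k-1}(\cF)\lra0 .
\end{equation}
We use convention (v) from the Introduction without further mention.

\begin{lem}\label{L:generators}
If $s\geq m-\delta$, then $\rH^3(G\otimes P^\partial_{[k]}(s))=0$ for all $k$.
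\end{lem}

\begin{proof}
The sheaves $P_{[k]}$ are finite sums of line bundles $\cO_Y(-a)$ with $a\leq\sigma$, and $s-\sigma\geq-2$. By Lemma~\ref{L:admissible}(ii), both $\rH^2(G\otimes P_{[k-1]}(s+1))$ and $\rH^3(G\otimes P_{[k]}(s))$ vanish. Now use \eqref{dsequence}.
\end{proof}

\begin{lem}\label{L:relations}
If $s\geq m$, then $\rH^3(G\otimes P'^{\,\partial}_{[k]}(s)\otimes X')=0$ for all $k$.
\end{lem}

\begin{proof}
Filter $P'$ by the submodules generated by the basis elements of second degree $\leq b$. Since $\partial$ lowers the second degree, these are $\partial$-submodules. The quotients are sums of shifts $Q(-a,-b)$ of the $\partial$-module $Q$, with $a\leq m+1$. It therefore suffices to show that $\rH^3(G\otimes Q^\partial_{[e]}(r)\otimes X')=0$ for $e\geq0$ and $r\geq-1$. By Serre duality, this means that every morphism
\[
\theta:Q^\partial_{[e]}\lra\mathcal Hom(X',X)(-r-2)
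\]
is zero.

Over $Y^\circ$, the sheaf $Q^\partial_{[e]}$ is the subbundle $\Sym^e\mathcal V$ of $\Sym^eV\otimes\cO$, where $\mathcal V:=\Ker(V\otimes\cO\to\cO(1))$. Let $\ell\in V$ be general and let $S$ be its zero divisor. Then $\ell^e$ is a section of $\Sym^e\mathcal V$ over $S\cap Y^\circ$. Its image under $\theta$ extends to a section of $\mathcal Hom(X',X)(-r-2)$ over the smooth surface $S$. Since $-r-2\leq-1$, this section is zero by Prop.~\ref{P:restriction}.

Thus $\theta_y(\ell^e)=0$ for a general point $(y,\ell)$ of the total space of $\mathcal V$, hence for every point. The powers $\ell^e$ with $\ell\in\mathcal V_y$ span $\Sym^e\mathcal V_y$, so $\theta=0$.
\end{proof}

The action of $\mathfrak{sl}_2$ is used in the next lemma.

\begin{lem}\label{L:zero}
Let $0\leq k\leq m$ and $j\leq m+1$, and put $s:=2m-k-j$. Then the composite map
\[
\rH^2(G\otimes P^\partial_{[k]}(s))\lra\rH^2(G\otimes A^\partial_{[k]}(s))\lra\rH^2(G\otimes J_k(\cO_Y(-j)))
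\]
is zero.
\end{lem}

\begin{proof}
Put $n:=m-j\geq-1$, $l:=\min(n,k-1)$ and $s':=m+n-l$. Notice that $s'\geq m$. Let $\mathcal T$ be the kernel of $J_k(\cO_Y(-j))\to J_l(\cO_Y(-j))$. It contains $A^\partial_{[k]}(s)$. Lemma~\ref{L:jets}, twisted by $\cO_Y(m)$, gives an exact sequence
\begin{equation}\label{tsequence}
0\lra\mathcal T\lra A_{[k]}(s)\xrightarrow{\ \partial^{\,k-l}\ }A_{[l]}(s')\lra0 .
\end{equation}
Consider the commutative diagram whose rows are induced by $\partial^{\,k-l}$:
\[
\begin{CD}
\rH^1(G)\otimes A_{s,k} @>>> \rH^1(G)\otimes A_{s',l}\\
@VVV @VVV\\
\rH^1(G\otimes A_{[k]}(s)) @>>> \rH^1(G\otimes A_{[l]}(s'))
\end{CD}
\]
The top map is surjective by \eqref{sl2}, because $s'\geq m\geq k$.

The right vertical map is also surjective. Indeed, the part of second degree $l$ of \eqref{resolution} gives a resolution $0\to\cF_2\to\cF_1\to\cF_0\to A_{[l]}\to0$ by sums of line bundles $\cO_Y(-a)$ with $a\leq m+2$. By Lemma~\ref{L:admissible}(ii), one has $\rH^2(G\otimes\cF_1(s'))=0$ and $\rH^3(G\otimes\cF_2(s'))=0$. So $\rH^1(G\otimes\cF_0(s'))$ surjects onto $\rH^1(G\otimes A_{[l]}(s'))$. By the same lemma, $\rH^1(G)\otimes\rH^0(\cF_0(s'))$ surjects onto $\rH^1(G\otimes\cF_0(s'))$.

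It follows that the bottom map is surjective. By \eqref{tsequence}, the map
\[
\rH^2(G\otimes\mathcal T)\lra\rH^2(G\otimes A_{[k]}(s))
\]
is injective. Now, by the last assertion of Lemma~\ref{L:jets}, the composite $P^\partial_{[k]}(s)\to\mathcal T\to A_{[k]}(s)$ factors through $P_{[k]}(s)$. This sheaf is a sum of line bundles, so $\rH^2(G\otimes P_{[k]}(s))=0$. Hence the map $\rH^2(G\otimes P^\partial_{[k]}(s))\to\rH^2(G\otimes\mathcal T)$ is zero, and the map in the statement factors through it.
\end{proof}

\begin{prop}\label{P:vanishing}
One has $\rH^i((\cA/\cI^{(m+1)})\otimes\cE)=0$ for $i=2,3$.
\end{prop}

\begin{proof}
The sheaf in question is supported on the diagonal, so its cohomology is that of $G\otimes J_m(X')$. We show, by induction on $k$, that $\rH^i(G\otimes J_k(X'))=0$ for $i=2,3$ and $-1\leq k\leq m$. The case $k=-1$ is trivial. Let $0\leq k\leq m$ and put $s:=2m-k$, so that $s\geq m$.

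Let $L_1\to L_0\to X'\to0$ be as in Lemma~\ref{L:admissible}(iii), and consider the morphisms
\begin{equation}\label{twomaps}
G\otimes P^\partial_{[k]}(s)\otimes L_0\lra G\otimes P^\partial_{[k]}(s)\otimes X'\lra G\otimes A^\partial_{[k]}(s)\otimes X'.
\end{equation}
The first one is surjective. Its kernel is a quotient of $G\otimes P^\partial_{[k]}(s)\otimes L_1$, so it has vanishing $\rH^3$ by Lemma~\ref{L:generators}. Over $Y^\circ$, the second one is surjective and its kernel is a quotient of $G\otimes P'^{\,\partial}_{[k]}(s)\otimes X'$. This kernel has vanishing $\rH^3$ by Lemma~\ref{L:relations}. Hence both morphisms \eqref{twomaps} induce surjections on $\rH^2$ and on $\rH^3$.

By \eqref{jsequence} and the induction hypothesis, the resulting map
\[
\rH^i(G\otimes P^\partial_{[k]}(s)\otimes L_0)\lra\rH^i(G\otimes J_k(X'))
\]
is surjective for $i=2,3$. For $i=3$ its source vanishes, by Lemma~\ref{L:generators}. For $i=2$, the functoriality of \eqref{jsequence} shows that it factors through
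\[
\rH^2(G\otimes P^\partial_{[k]}(s)\otimes L_0)\lra\rH^2(G\otimes J_k(L_0)).
\]
The summands $\cO_Y(-j)$ of $L_0$ satisfy $j\leq\delta-w_4\leq m+1$, so the last map is zero by Lemma~\ref{L:zero}.
\end{proof}

\section{Proof of the Torelli theorem}\label{S:proof}

\begin{prop}\label{P:hom}
If $X$ and $X'$ are admissible, then $\hom(\Phi(X'),\Phi(X))=\hom(X',X)$.
\end{prop}

\begin{proof}
We keep the notation of Section~\ref{S:vanishing}. By Lemma~\ref{L:admissible}, the bundle $G(m-a)$ has cohomology only in degrees $\leq1$ when $a\leq m+2$, and $X'(m-b)$ has cohomology only in degree 0 when $b\leq m+1$. Tensor by $\cE$ the resolution of $\cA$ given by \eqref{resolution}. The terms coming from $B_0$ and $B_1$ then have cohomology only in degrees $\leq1$, and the term coming from $B_2$ only in degrees $\leq4$. Hence $\rH^i(\cA\otimes\cE)=0$ for $i\geq3$. Together with Prop.~\ref{P:vanishing}, this gives
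\[
\rH^3(\cI^{(m+1)}\otimes\cE)=\rH^4(\cI^{(m+1)}\otimes\cE)=0 .
\]
Lemma~\ref{L:duality}, Prop.~\ref{P:triangle} and Serre duality on $Y$ now yield
\[
\Hom(\Phi(X'),\Phi(X))^*\simeq\rH^3(Y,X^\vee\otimes X'(-2))\simeq\Hom(X',X)^*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ff}]
Since $\widetilde E$ has no cohomology, $\Ext^i(\widetilde{E'},\widetilde E)\simeq\Ext^i(E',\widetilde E)$ for all $i$. Moreover, $\Hom(E',\cO_Y)=0$ by stability. Hence \eqref{acyclic} gives an isomorphism and an injection
\[
\Hom(E',E)\simeq\Hom(\widetilde{E'},\widetilde E),\qquad\Ext^1(E',E)\hookrightarrow\Ext^1(\widetilde{E'},\widetilde E).
\]
Both are compatible with $\Phi$, under the identifications $\Phi(E)\simeq\Phi(\widetilde E)$ and $\Phi(E')\simeq\Phi(\widetilde{E'})$. By Prop.~\ref{P:hom},
\begin{equation}\label{homs}
\hom(\Phi(E'),\Phi(E))=\hom(E',E).
\end{equation}
In particular, $\Phi(E)\neq0$. Since $E$ and $E'$ are stable bundles with $c_1=0$, the space $\Hom(E',E)$ is either zero or spanned by an isomorphism. Thus $\Phi$ is injective on this space, hence bijective by \eqref{homs}.

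Now let $\xi\in\Ext^1(\widetilde{E'},\widetilde E)$ satisfy $\Phi(\xi)=0$, and let $0\to\widetilde E\to X\to\widetilde{E'}\to0$ be the corresponding extension. The bundle $X$ is admissible, and $\Phi(X)\simeq\Phi(\widetilde E)\oplus\Phi(\widetilde{E'})$. By Prop.~\ref{P:hom},
\[
\hom(\widetilde{E'},X)=\hom(\widetilde{E'},\widetilde E)+\hom(\widetilde{E'},\widetilde{E'}).
\]
So the map $\Hom(\widetilde{E'},X)\to\Hom(\widetilde{E'},\widetilde{E'})$ is surjective. The identity of $\widetilde{E'}$ therefore lifts to $X$, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:torelli}]
If $\Phi(E')\simeq\Phi(E)$, then \eqref{homs} gives $\hom(E',E)=\hom(E,E)=1$. Hence $E'\simeq E$.

Assume that $E$ is trivial on the general line of each component of $F$. Locally on $F$, the complex $\Phi(E)$ is given by a square matrix placed in degrees 0 and 1, and $D_E$ is defined by the determinant of this matrix. The determinant does not vanish at the generic points of $F$. Since $F$ is Cohen--Macaulay, it is a non-zero divisor. Hence the matrix is injective and $\Phi(E)\simeq\cL_E[-1]$, where $\cL_E=\rR^1q_*p^*E(-1)$ is a sheaf on $D_E$. So the pair $(D_E,\cL_E)$ determines $\Phi(E)$, and therefore $E$.
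\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:finite}]
If $D_E=D$ is smooth, then the above matrix has corank 1 at every point of $D$, so $\cL_E$ is a line bundle on $D$. Since $E^\vee\simeq E$, formula \eqref{selfdual} gives, as in \cite[\S3]{Ku12},
\[
\cL_E^{\otimes2}\simeq\cO_D(D)\otimes(\det\cK)^{-1}|_D .
\]
A line bundle on a smooth projective curve has only finitely many square roots. By Theorem~\ref{T:torelli}, each of them comes from at most one instanton bundle.
\end{proof}

\end{document}
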